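\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Def}[1]{\emph{#1}}
\newcommand{\Leq}{\preccurlyeq}
\newcommand{\Trees}{\mathsf{T_2}(n)}
\newcommand{\Int}{\mathsf{int}}
\newcommand{\CC}{\mathsf{CC}(n)}
\newcommand{\SCC}{\mathsf{SCC}(n)}
\newcommand{\Poset}{\mathcal{P}}
\newcommand{\TrS}{\mathfrak{s}}
\newcommand{\TrT}{\mathfrak{t}}
\newcommand{\TrA}{\mathfrak{a}}
\newcommand{\TrB}{\mathfrak{b}}
\newcommand{\TrC}{\mathfrak{c}}
\newcommand{\Inp}{\mathrm{in}}
\newcommand{\Outp}{\mathrm{out}}

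\title[Cubic coordinates via rotation to the root]
{Cubic coordinates of Tamari interval lattices\\ via rotation to the root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tamari lattices; Tamari intervals; cubic coordinates; bracket vectors; shellability.}

\begin{document}

\begin{abstract}
Combe proved that the lattice of Tamari intervals is isomorphic to the set of cubic coordinates, ordered componentwise. We prove this theorem in about a page, starting from the definition of a rotation and quoting no earlier result. The main step is an induction in which a node is rotated up to the root. The theorems of Huang--Tamari and of Ch\^atel--Pons, on which the earlier approaches rely, are obtained along the way. We also give short proofs of Combe's theorems on cells and on EL-shellability.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Rotations define a partial order on the binary trees with $n$ nodes, the Tamari lattice~\cite{Tam62,HT72}. Its intervals, counted by Chapoton~\cite{Cha06}, form a lattice in their turn when they are compared endpoint by endpoint. Combe~\cite{Com19,Com23} encodes an interval $(\TrS,\TrT)$ by $n-1$ integers. The $i$-th one is the size of the right subtree of the node $i$ in $\TrS$, minus the size of the left subtree of the node $i+1$ in $\TrT$. The main theorem of that work~\cite[Theorem~2.4.5]{Com23} states that this encoding is an isomorphism onto a set of tuples defined by explicit inequalities, the cubic coordinates, with the componentwise order.
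\smallbreak

The proof in~\cite{Com23} starts from the bijection of Ch\^atel and Pons between Tamari intervals and interval-posets~\cite{CP15}. It adds two more bijections, follows the covering relations through all three, and builds chains of cubic coordinates that change one component at a time. The shortest earlier route that we know is due to Fang, Fusy, and Nadeau~\cite[Sections~2.4 and~2.5]{FFN25}. They characterize intervals by the absence of flawed pairs of nodes, and observe that the absence of maximal flawed pairs gives Combe's compatibility condition. This avoids interval-posets, but takes as input the theorem of Huang and Tamari that the Tamari order is the componentwise order on bracket vectors~\cite{HT72}. That theorem is the special case of Combe's in which $\TrT$ is the greatest tree, and it contains all the work on rotations.
\smallbreak

We argue in the opposite direction. The compatibility condition says that there are no $i<j$ such that $j$ is below $i$ in $\TrS$ and $i$ is below $j$ in $\TrT$. It is an immediate consequence of the comparison of bracket vectors, and also of the comparison of dual bracket vectors. It is therefore enough to prove one implication: compatibility yields a sequence of rotations. This takes a few lines, because compatibility puts the root of $\TrT$ on the left branch of $\TrS$, from where it can be rotated to the top. No interval-poset, flawed pair, or analysis of covering relations is needed, and the theorem of Huang and Tamari needs no separate proof.
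\smallbreak

The statements proved here are known, and our contribution lies in the proofs. Several ingredients also have precedents. Rotating a node to the root is a classical operation on search trees~\cite{AM78}. Cutting the left branch of the lower tree according to the root of the upper tree underlies the recursive decomposition of intervals in~\cite{CP15}. It is explicit in the oplaxity property and the focused derivations of Zeilberger~\cite{Zei19}. For framing lattices, Berggren and Chenevi\`ere~\cite{BC26} likewise deduce a componentwise comparison from a forbidden configuration criterion, which they quote from von Bell and Ceballos.
\smallbreak

There are three sections. Section~\ref{sec:prelim} fixes the vocabulary. Section~\ref{sec:main} proves the isomorphism. The whole proof consists of Lemma~\ref{lem:diagrams}, Proposition~\ref{prop:key}, and Theorem~\ref{thm:main}, and the link with interval-posets is recovered afterwards. Section~\ref{sec:geometry} is a complement, not used for the main theorem. It proves the remaining theorems of~\cite{Com23}, on cells and on EL-shellability. In particular, the bijection between cells and synchronized cubic coordinates is inverted explicitly, whereas its surjectivity is deduced in~\cite{Com23} from an enumerative result of Chapoton~\cite{Cha18}. We do not revisit the propositions of~\cite{Com23} on canopies, new intervals, and volumes.

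\subsubsection*{General notations and conventions}
We write $[i,j]$ for $\{i,\dots,j\}$ and $[n]$ for $[1,n]$. Between words or tuples of the same length, $x\leq y$ means that $x_i\leq y_i$ for every $i$. The terminology follows~\cite{Com23}, whose statements are numbered as in its arXiv version.

\section{Preliminaries}\label{sec:prelim}

This section contains only definitions and their immediate consequences.

\subsection{Posets and lattices}\label{subsec:posets}
The \Def{poset of intervals} $\Int(\Poset)$ of a poset $(\Poset,\Leq)$ is the set of pairs $(x,y)$ with $x\Leq y$, ordered as a subposet of $\Poset\times\Poset$. If $\Poset$ is a lattice, then $\Int(\Poset)$ is a sublattice of $\Poset\times\Poset$, because meet and join are monotone. A finite poset with a greatest element is a lattice as soon as all pairs have a meet, the join of a pair being the meet of its upper bounds.

\subsection{Binary trees}
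A \Def{binary tree} is a leaf, or a pair $(\TrA,\TrB)$ of binary trees attached to a node, the \Def{root}. Its \Def{size} $|\TrT|$ is its number of nodes, and $\Trees$ is the set of binary trees of size $n$. Nodes are named $1,\dots,n$ in \Def{infix order}: recursively, first the left subtree, then the root, then the right subtree. The \Def{left branch} consists of the root, its left child, the left child of the latter, and so on. These are the nodes that lie in no right subtree.
\smallbreak

Let $u_i(\TrT)$ and $v_i(\TrT)$ be the sizes of the right and of the left subtree of the node $i$. The words $u(\TrT)$ and $v(\TrT)$ are the \Def{bracket vector} and the \Def{dual bracket vector} of $\TrT$. For $\TrT=(\TrA,\TrB)$ they are the concatenations
\begin{equation}\label{eq:concat}
u(\TrT)=u(\TrA)\cdot|\TrB|\cdot u(\TrB),\qquad v(\TrT)=v(\TrA)\cdot|\TrA|\cdot v(\TrB).
\end{equation}
Read backwards, $v(\TrT)$ is the bracket vector of the mirror image of $\TrT$. The subtree rooted at $i$ has the nodes $[i-v_i(\TrT),\,i+u_i(\TrT)]$, so that for $i<j$,
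\begin{equation}\label{eq:desc}
\begin{split}
j\text{ is a descendant of }i&\iff u_i(\TrT)\geq j-i,\\
i\text{ is a descendant of }j&\iff v_j(\TrT)\geq j-i.
\end{split}
\end{equation}

\subsection{Rotations and Tamari intervals}
Let a node $k$ be the left child of a node $l$. The \Def{right rotation} of the edge $(k,l)$ replaces the subtree $((\TrA,\TrB),\TrC)$ rooted at $l$ by $(\TrA,(\TrB,\TrC))$, now rooted at $k$. The right subtree of $k$ grows from $\TrB$ to $(\TrB,\TrC)$, and the left subtree of $l$ shrinks from $(\TrA,\TrB)$ to $\TrB$. All other left and right subtrees keep their sizes. Thus
\begin{equation}\label{eq:rot}
\text{the rotation increases $u_k$, decreases $v_l$, and changes no other letter.}
\end{equation}

In the \Def{Tamari order}, $\TrS\Leq\TrT$ means that a possibly empty sequence of right rotations leads from $\TrS$ to $\TrT$. This relation is antisymmetric by~\eqref{eq:rot}. The \Def{Tamari intervals} of size $n$ are the elements of $\Int(\Trees)$.

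\section{Cubic coordinates and Tamari intervals}\label{sec:main}

We first describe the Tamari order in terms of words, and then read off the isomorphism.

\subsection{Diagrams and compatibility}
A \Def{Tamari diagram} of size $n$ is a word $u\in\mathbb{N}^n$ such that, for all $i,j\in[n]$,
\begin{enumerate}[label=(\roman*)]
\item\label{T1} $i+u_i\leq n$;
\item\label{T2} if $i<j\leq i+u_i$, then $j+u_j\leq i+u_i$.
\end{enumerate}
A \Def{dual Tamari diagram} is a Tamari diagram read backwards. The next lemma and its proof are classical, see~\cite{Pal86}.

\begin{Lemma}\label{lem:diagrams}
For any $n\geq0$, the Tamari diagrams (resp.\ dual Tamari diagrams) of size $n$ are the words $u(\TrT)$ (resp.\ $v(\TrT)$) with $\TrT\in\Trees$.
\end{Lemma}

\begin{proof}
The word $u(\TrT)$ satisfies~\ref{T1} and~\ref{T2} because $i+u_i(\TrT)$ is the last node of the subtree rooted at $i$. Conversely, let $u$ be a Tamari diagram of size $n\geq1$. As $u_n=0$, there is a least $k$ with $k+u_k=n$. Every $i<k$ has $i+u_i<k$, since otherwise~\ref{T2} would give $i+u_i=n$. So $u_1\dots u_{k-1}$ and $u_{k+1}\dots u_n$ are Tamari diagrams. By induction they are of the form $u(\TrA)$ and $u(\TrB)$, and then $u$ is the bracket vector of $(\TrA,\TrB)$ by~\eqref{eq:concat}. Mirror images give the dual statement.
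\end{proof}

A \Def{conflict} between two words $u,v\in\mathbb{N}^n$ is a pair $i<j$ such that $u_i\geq j-i$ and $v_j\geq j-i$. The words are \Def{compatible} if they have no conflict. Compatibility is preserved when letters are decreased, and when both words are restricted to the same interval of positions. A \Def{Tamari interval diagram} is a compatible pair $(u,v)$ made of a Tamari diagram and a dual Tamari diagram.

\begin{Proposition}\label{prop:key}
Let $n\geq0$ and $\TrS,\TrT\in\Trees$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Ka} $\TrS\Leq\TrT$;
\item\label{Kb} $u(\TrS)\leq u(\TrT)$;
\item\label{Kc} $v(\TrS)\geq v(\TrT)$;
\item\label{Kd} $u(\TrS)$ and $v(\TrT)$ are compatible.
\end{enumerate}
\end{Proposition}

\begin{proof}
By~\eqref{eq:rot}, \ref{Ka} implies~\ref{Kb} and~\ref{Kc}. Two nodes of one tree are never descendants of each other, so the pairs $(u(\TrT),v(\TrT))$ and $(u(\TrS),v(\TrS))$ are compatible by~\eqref{eq:desc}. Decreasing letters in the first pair shows that~\ref{Kb} implies~\ref{Kd}. Doing so in the second shows that~\ref{Kc} implies~\ref{Kd}.
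\smallbreak

We prove that~\ref{Kd} implies~\ref{Ka} by induction on $n$, the case $n=0$ being trivial. Let $k$ be the root of $\TrT=(\TrT_1,\TrT_2)$. Every $i<k$ is a descendant of $k$ in $\TrT$, so by~\ref{Kd} and~\eqref{eq:desc}, $k$ is a descendant of no $i<k$ in $\TrS$. Hence $k$ is on the left branch of $\TrS$. Rotate the edge from $k$ to its parent until $k$ is the root, and call $(\TrS_1,\TrS_2)$ the resulting tree. By~\eqref{eq:rot}, only the $k$-th letter of $u(\TrS)$ may have changed. By~\eqref{eq:concat}, the pairs $(u(\TrS_1),v(\TrT_1))$ and $(u(\TrS_2),v(\TrT_2))$ are thus the restrictions of $(u(\TrS),v(\TrT))$ to $[1,k-1]$ and $[k+1,n]$, and they are compatible. By induction, $\TrS_1\Leq\TrT_1$ and $\TrS_2\Leq\TrT_2$. Performing these rotations inside the two subtrees gives $\TrS\Leq(\TrS_1,\TrS_2)\Leq(\TrT_1,\TrT_2)=\TrT$.
\end{proof}

The equivalence of~\ref{Ka} and~\ref{Kb} is the theorem of Huang and Tamari.

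\subsection{Cubic coordinates and their order}
The \Def{cubic coordinate} of a Tamari interval diagram $(u,v)$ of size $n$ is the tuple
\begin{equation}
c=(u_1-v_2,\ u_2-v_3,\ \dots,\ u_{n-1}-v_n),
\end{equation}
which is empty for $n\leq1$. Let $\CC$ be the set of these tuples, ordered componentwise. For a Tamari interval $(\TrS,\TrT)$ of size $n$, set
\begin{equation}
\psi(\TrS,\TrT):=\bigl(u_i(\TrS)-v_{i+1}(\TrT)\bigr)_{i\in[n-1]}.
\end{equation}

\begin{Theorem}[{\cite[Theorem~2.4.5]{Com23}}]\label{thm:main}
For any $n\geq0$, $\psi$ is a poset isomorphism from $\Int(\Trees)$ onto $\CC$, and these posets are lattices.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:diagrams} and Proposition~\ref{prop:key}, the Tamari interval diagrams are exactly the pairs $(u(\TrS),v(\TrT))$ with $\TrS\Leq\TrT$. So the image of $\psi$ is $\CC$.
\smallbreak

In a Tamari interval diagram, $u_n=v_1=0$. Moreover, one of $u_i$ and $v_{i+1}$ vanishes, since $(i,i+1)$ is not a conflict. Its cubic coordinate $c$ therefore satisfies
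\begin{equation}\label{eq:parts}
u_i=\max(c_i,0),\qquad v_{i+1}=\max(-c_i,0)\qquad(i\in[n-1]).
\end{equation}
Hence, for two diagrams $(u,v)$ and $(u',v')$ with cubic coordinates $c$ and $c'$,
\begin{equation}\label{eq:order}
c\leq c'\iff u\leq u'\text{ and }v\geq v'.
\end{equation}
By Proposition~\ref{prop:key}, this says that $\psi(\TrS,\TrT)\leq\psi(\TrS',\TrT')$ if and only if $\TrS\Leq\TrS'$ and $\TrT\Leq\TrT'$. In particular $\psi$ is injective, and it is an isomorphism.
\smallbreak

Finally, $\Trees$ is isomorphic to the poset of Tamari diagrams, by the same lemma and proposition. Conditions~\ref{T1} and~\ref{T2} are preserved by componentwise minimum, and $(n-1,\dots,1,0)$ is the greatest diagram. By Section~\ref{subsec:posets}, $\Trees$ and $\Int(\Trees)$ are lattices.
\end{proof}

Formula~\eqref{eq:parts} also shows that a cubic coordinate $c$ comes from a unique Tamari interval diagram, denoted by $\phi(c)$. This is~\cite[Theorem~2.3.1]{Com23}.
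\smallbreak

For instance, take $u(\TrS)=0100$ and $v(\TrT)=0101$. These words are compatible. The root of $\TrT$ is the node $2$, which is the left child of the root $4$ in $\TrS$. Rotating the edge $(2,4)$ turns $\TrS$ into $\TrT$, and $\psi(\TrS,\TrT)=(-1,1,-1)$.

\subsection{Link with interval-posets}
In~\cite{Com23} the map $\psi$ is defined through interval-posets. We check that the two definitions agree.
\smallbreak

An \Def{interval-poset} of size $n$ is a partial order $\lhd$ on $[n]$ for which every set $D_i:=\{j: j\lhd i\}$ consists of consecutive integers. For a pair of words $(u,v)$, let $\chi(u,v)$ be the relation given by $D_i=[i-v_i,\,i+u_i]$.

\begin{Proposition}[{\cite[Theorem~2.2.3]{Com23}}]
For any $n\geq0$, $\chi$ is a bijection from Tamari interval diagrams to interval-posets of size $n$.
\end{Proposition}

\begin{proof}
A reflexive relation on $[n]$ whose sets $D_i$ consist of consecutive integers is $\chi(u,v)$ for a unique pair with $0\leq u_i\leq n-i$ and $0\leq v_i\leq i-1$. It is antisymmetric if and only if $u$ and $v$ are compatible, which we now assume. It is transitive if and only if $j\in D_i$ implies $D_j\subseteq D_i$. For $i<j\leq i+u_i$, compatibility gives $j-v_j>i$, so this inclusion reduces to $j+u_j\leq i+u_i$. This is~\ref{T2} for $u$. The case $j<i$ gives in the same way~\ref{T2} for $v$ read backwards.
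\end{proof}

The map of Ch\^atel and Pons, written $\rho^{-1}$ in~\cite{Com23}, sends $(\TrS,\TrT)$ to the following reflexive relation (see~\cite[Section~2]{Rog20}). For $i<j$, one has $j\lhd i$ when $j$ is a descendant of $i$ in $\TrS$, and $i\lhd j$ when $i$ is a descendant of $j$ in $\TrT$. By~\eqref{eq:desc}, this relation is $\chi(u(\TrS),v(\TrT))$, that is, $\rho^{-1}=\chi\circ\phi\circ\psi$. This proves again that their map is a bijection. It also shows that $\psi$ is the map $\phi^{-1}\circ\chi^{-1}\circ\rho^{-1}$ of~\cite{Com23}.

\section{Geometric properties}\label{sec:geometry}

From now on $n\geq1$, and a cubic coordinate $c$ is identified with its diagram $\phi(c)=(u,v)$. The proofs use only~\ref{T1}, \ref{T2}, compatibility, and their consequences~\eqref{eq:parts} and~\eqref{eq:order}.

\subsection{Covering relations}
For $c=(u,v)\in\CC$, set
\begin{equation}
w(c):=(-v_2,\dots,-v_n,\ u_1,\dots,u_{n-1}).
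\end{equation}
By~\eqref{eq:order}, $c\leq c'$ if and only if $w(c)\leq w(c')$. The next lemma condenses~\cite[Lemmas~2.4.2--2.4.4]{Com23}.

\begin{Lemma}\label{lem:splice}
Let $c\leq c'$ in $\CC$. If a prefix of $w(c)$ is replaced by the prefix of $w(c')$ of the same length, the result is $w(e)$ for some $e\in\CC$.
\end{Lemma}

\begin{proof}
If $x\geq y$ are Tamari diagrams, so is $x_1\dots x_p\,y_{p+1}\dots y_n$. Indeed, the conditions at $i>p$ involve only $y$, and those at $i\leq p$ follow from the conditions on $x$, because later letters have not increased. Write $c=(u,v)$ and $c'=(u',v')$, and apply this to $u'\geq u$ and to $v\geq v'$ read backwards. The replacement thus produces a Tamari diagram and a dual Tamari diagram. The pair is either $(u,v'')$ with $v''\leq v$, or $(u'',v')$ with $u''\leq u'$, so it is compatible.
\end{proof}

Take the prefix that ends at the first letter where $w(c)$ and $w(c')$ differ. We see that a covering relation changes exactly one letter of $w$, hence exactly one component of $c$. We write ${\uparrow_i}(c)$ for the element that covers $c$ and differs from it at the index $i$. It exists precisely when $c_i$ alone can be increased within $\CC$, and it is given by the least such increase.

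\subsection{Cells and synchronized cubic coordinates}
A cubic coordinate is \Def{synchronized} if it has no zero component, and $\SCC$ is the set of these. An \Def{output-wing} is an element $c^{\Outp}\in\CC$ for which ${\uparrow_i}(c^{\Outp})$ exists for all $i\in[n-1]$. Its \Def{corresponding input-wing}, whose existence is proved below, is
\begin{equation}
c^{\Inp}:={\uparrow_1}\bigl({\uparrow_2}(\cdots{\uparrow_{n-1}}(c^{\Outp})\cdots)\bigr).
\end{equation}
The box $\langle c^{\Outp},c^{\Inp}\rangle:=\{\xi\in\mathbb{R}^{n-1}: c^{\Outp}\leq\xi\leq c^{\Inp}\}$ is a \Def{cell-wing}. The map $\Gamma$ sends it to its vertex whose $i$-th component is $c^{\Outp}_i$ if $c^{\Outp}_i<0$, and $c^{\Inp}_i$ otherwise.
\smallbreak

We shall build each cell from this vertex. Let $x$ be a Tamari diagram. If $x_i=0$, set $x_i^\flat:=0$. If $x_i>0$, let $m(i)$ be the least $m>i$ with $m+x_m=i+x_i$, and set $x^\flat_i:=m(i)-i-1$. By~\ref{T2}, $m=i+x_i$ is a solution, so $m(i)$ exists and $x_i^\flat<x_i$. For a dual Tamari diagram $y$, define $y^\flat$ by reading backwards.

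\begin{Lemma}\label{lem:flat}
Let $x$ be a Tamari diagram.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{F1} Any word $x'$ with $x'_i\in\{x_i^\flat,x_i\}$ for all $i$ is a Tamari diagram.
\item\label{F2} No Tamari diagram $x'$ that agrees with $x$ to the right of $i$ has $x_i^\flat<x'_i<x_i$.
\end{enumerate}
The same holds for dual Tamari diagrams, with left in place of right.
\end{Lemma}

\begin{proof}
Let $x_i>0$ and $m:=m(i)$. If $i<j<m$, then $j+x_j<m$. Otherwise~\ref{T2} would give $i+x_i\geq j+x_j\geq m+x_m=i+x_i$, against the minimality of $m$. So, for both choices of $x'_i$ in~\ref{F1}, $i<j\leq i+x'_i$ implies $j+x'_j\leq j+x_j\leq i+x'_i$. This proves~\ref{F1}. In~\ref{F2}, $x'_i>x_i^\flat$ means $i+x'_i\geq m$, and then $i+x'_i\geq m+x_m=i+x_i$ by~\ref{T2}.
\end{proof}

\begin{Theorem}[{\cite[Lemma~3.2.2, Theorems~3.3.1 and~3.3.4]{Com23}}]\label{thm:cells}
For any $n\geq1$, every output-wing has a corresponding input-wing, and the $2^{n-1}$ vertices of every cell-wing are cubic coordinates. The map $\Gamma$ is a bijection from the cell-wings to $\SCC$, with inverse
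\begin{equation}
(x,y)\longmapsto\bigl\langle (x^\flat,y),\ (x,y^\flat)\bigr\rangle.
\end{equation}
\end{Theorem}

\begin{proof}
Let $z=(x,y)\in\SCC$. Replacing any letters of $x$ and $y$ by those of $x^\flat$ and $y^\flat$ gives a Tamari interval diagram, by Lemma~\ref{lem:flat}\,\ref{F1} and because letters only decrease. Set $z^-:=(x^\flat,y)$ and $z^+:=(x,y^\flat)$. For each $i$, either $0\leq z_i^-<z_i^+=z_i$ or $z_i=z_i^-<z_i^+\leq0$. The diagrams just obtained are the vertices of the box $\langle z^-,z^+\rangle$. In particular, $z^-$ is an output-wing.
\smallbreak

Change the components of $z^-$ into those of $z^+$ from right to left. When the index $i$ is changed, the Tamari diagram agrees with $x$ to the right of $i$, and the dual Tamari diagram agrees with $y$ to the left of $i+1$. By Lemma~\ref{lem:flat}\,\ref{F2}, each step is a covering relation. Hence $z^+$ is the corresponding input-wing of $z^-$, and $\Gamma\langle z^-,z^+\rangle=z$.
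\smallbreak

It remains to write an arbitrary output-wing $c=(u,v)$ as $z^-$. Let $P:=\{i\in[n-1]:c_i\geq0\}$, so that $u$ vanishes outside $P$. For $i\in P$, set $\sigma(i):=i+u_i+1$. The diagram of ${\uparrow_i}(c)$ differs from $(u,v)$ only by a larger letter $u_i$. Applying~\ref{T1}, \ref{T2}, and compatibility to it gives
\begin{enumerate}[label=(\Alph*)]
\item\label{WA} $\sigma(i)\leq n$;
\item\label{WB} if $h<i\leq h+u_h$, then $\sigma(i)\leq h+u_h$;
\item\label{WC} if $i<j\leq\sigma(i)$, then $v_j<j-i$.
\end{enumerate}
For $i\in[n]$, let $R(i)$ be the first term of $i,\sigma(i),\sigma^2(i),\dots$ that is not in $P$, and set $x_i:=R(i)-i$. By~\ref{WA}, $R(i)\leq n$. By~\ref{WB}, an orbit that starts in $[i+1,i+u_i]$ stays there. So for $i\in P$,
\begin{equation}\label{eq:orbit}
R(j)<\sigma(i)\ \text{ whenever }i<j<\sigma(i),\qquad\text{and}\qquad\sigma(i)\leq R(\sigma(i))=R(i).
\end{equation}
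We claim that $i<j\leq R(i)$ implies $R(j)\leq R(i)$ and $v_j<j-i$. Such an $i$ lies in $P$, and we use decreasing induction on $i$. For $j\leq\sigma(i)$ the claim follows from~\eqref{eq:orbit} and~\ref{WC}. For $j>\sigma(i)$ it follows from the claim for $\sigma(i)$.
\smallbreak

Thus $z:=(x,v)$ is a Tamari interval diagram. It is synchronized, since $x_i>0$ for $i\in P$ and $v_{i+1}>0$ for the other $i\in[n-1]$. By~\eqref{eq:orbit}, $m(i)=\sigma(i)$ for all $i\in P$, and $x$ vanishes outside $P$. Therefore $x^\flat=u$ and $c=z^-$.
\end{proof}

\subsection{EL-shellability}
Label the covering relations of a finite bounded poset by elements of a totally ordered set. This is an \Def{EL-labeling} if, between any two comparable elements, exactly one saturated chain has increasing labels, and this chain comes first in the lexicographic order~\cite{BW96}.
\smallbreak

For a covering relation $c\lessdot c'$ of $\CC$ that changes the component $i$, set
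\begin{equation}
\lambda(c,c'):=(\varepsilon,i,c_i),
\end{equation}
where $\varepsilon=-1$ if $c_i<0$ and $\varepsilon=1$ otherwise. Labels are compared lexicographically. This labeling and the increasing chain below are Combe's, and are modeled on those of Bj\"orner and Wachs for the Tamari lattice~\cite{BW97}.

\begin{Theorem}[{\cite[Theorem~3.5.1]{Com23}}]
For any $n\geq1$, $\lambda$ is an EL-labeling of $\CC$, and two elements are joined by at most one saturated chain with decreasing labels.
\end{Theorem}

\begin{proof}
Let $c\lessdot c'$ change the letter of $w$ in position $p$. By~\eqref{eq:parts}, its label is $(-1,p,w_p(c))$ if $p<n$, and $(1,p-n+1,w_p(c))$ otherwise. So labels compare as the pairs $(p,w_p(c))$ do. Along any saturated chain, the labels with a given $p$ increase strictly.
\smallbreak

Now let $c<c'$, and let $p$ be the first position where $w(c)$ and $w(c')$ differ. By Lemma~\ref{lem:splice}, some element $e$ with $c<e\leq c'$ differs from $c$ in position $p$ only. The least such $e$ covers $c$. Any other cover of $c$ below $c'$ changes a later position, and so has a larger label. A saturated chain from $c$ to $c'$ must change position $p$ at some step, so an increasing one begins with $c\lessdot e$. Conversely, all labels between $e$ and $c'$ exceed $\lambda(c,e)$. By induction on the size of the interval, there is exactly one increasing chain from $c$ to $c'$, and it is lexicographically first.
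\smallbreak

In a decreasing chain the positions decrease strictly. The letters where $w(c)$ and $w(c')$ differ are then changed once each, from right to left, and this determines the chain.
\end{proof}

\begin{thebibliography}{Com23}

\bibitem[AM78]{AM78}
B.~Allen and I.~Munro.
\newblock Self-organizing binary search trees.
\newblock {\em J. ACM}, 25(4):526--535, 1978.

\bibitem[BC26]{BC26}
J.~Berggren and C.~Chenevi\`ere.
\newblock Extended abstract: Canonical join complex and cubical coordinates for all framing lattices.
\newblock arXiv:2605.15319, 2026.

\bibitem[BW96]{BW96}
A.~Bj\"orner and M.~L. Wachs.
\newblock Shellable nonpure complexes and posets. I.
\newblock {\em Trans. Amer. Math. Soc.}, 348(4):1299--1327, 1996.

\bibitem[BW97]{BW97}
A.~Bj\"orner and M.~L. Wachs.
\newblock Shellable nonpure complexes and posets. II.
\newblock {\em Trans. Amer. Math. Soc.}, 349(10):3945--3975, 1997.

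\bibitem[Cha06]{Cha06}
F.~Chapoton.
\newblock Sur le nombre d'intervalles dans les treillis de Tamari.
\newblock {\em S\'em. Lothar. Combin.}, 55:Art. B55f, 2006.

\bibitem[Cha18]{Cha18}
F.~Chapoton.
\newblock Une note sur les intervalles de Tamari.
\newblock {\em Ann. Math. Blaise Pascal}, 25(2):299--314, 2018.

\bibitem[Com19]{Com19}
C.~Combe.
\newblock Cubic realizations of Tamari interval lattices.
\newblock {\em S\'em. Lothar. Combin.}, 82B:Art. 23, 2019.

\bibitem[Com23]{Com23}
C.~Combe.
\newblock Geometric realizations of Tamari interval lattices via cubic coordinates.
\newblock {\em Order}, 40, 2023. arXiv:1904.00658.

\bibitem[CP15]{CP15}
G.~Ch\^atel and V.~Pons.
\newblock Counting smaller elements in the Tamari and $m$-Tamari lattices.
\newblock {\em J. Combin. Theory Ser. A}, 134:58--97, 2015.

\bibitem[FFN25]{FFN25}
W.~Fang, \'E.~Fusy, and P.~Nadeau.
\newblock Tamari intervals and blossoming trees.
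\newblock {\em Comb. Theory}, 5(1):\#4, 2025. arXiv:2312.13159.

\bibitem[HT72]{HT72}
S.~Huang and D.~Tamari.
\newblock Problems of associativity: A simple proof for the lattice property of systems ordered by a semi-associative law.
\newblock {\em J. Combin. Theory Ser. A}, 13:7--13, 1972.

\bibitem[Pal86]{Pal86}
J.~M. Pallo.
\newblock Enumerating, ranking and unranking binary trees.
\newblock {\em Comput. J.}, 29(2):171--175, 1986.

\bibitem[Rog20]{Rog20}
B.~Rognerud.
\newblock Exceptional and modern intervals of the Tamari lattice.
\newblock {\em S\'em. Lothar. Combin.}, 79:Art. B79d, 2018--2020.

\bibitem[Tam62]{Tam62}
D.~Tamari.
\newblock The algebra of bracketings and their enumeration.
\newblock {\em Nieuw Arch. Wisk. (3)}, 10:131--146, 1962.

\bibitem[Zei19]{Zei19}
N.~Zeilberger.
\newblock A sequent calculus for a semi-associative law.
\newblock {\em Log. Methods Comput. Sci.}, 15(1):Paper 9, 2019.

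\end{thebibliography}

\end{document}
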